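\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[Surfaces with $p_g=q=1$, $K^2=8$]{A short proof of the classification of surfaces with $p_g=q=1$, $K^2=8$ and bicanonical map of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eo}{e_{\mathrm{orb}}}

\begin{document}

\begin{abstract}
Polizzi proved that the minimal surfaces of general type with $p_g=q=1$, $K^2=8$ and bicanonical map of degree $2$ are free quotients $(C\times F)/G$, and that they fill three components of the moduli space, of dimensions $5$, $4$, $4$. We give a short proof of the whole theorem, independent of the classification of non-birational bicanonical maps. After at most two contractions, the quotient by the bicanonical involution is ruled, and a single numerical identity shows that the ruling lifts to a genus $3$ pencil with six double fibres. The three families are then treated together, as the cases $n=2,3,4$ of one construction with the dihedral group $D_n$.
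\end{abstract}

\maketitle

\section{Introduction}

In [Po06] F. Polizzi determined the minimal surfaces of general type with $p_g=q=1$, $K^2=8$ whose bicanonical map has degree $2$. His work is the irregular counterpart of R. Pardini's study [Par03] of double planes with $p_g=0$, $K^2=8$, and in both cases the surfaces are isogenous to a product of curves.

To state the result, let a finite group $G$ act faithfully on two smooth curves $C$, $F$, with free diagonal action on $C\times F$. Suppose that $C$ is hyperelliptic of genus $3$, that $C/G$ is elliptic and that $F/G\cong\PP^1$. We say that $(C\times F)/G$ is of \emph{type} $I$, $II$ or $III$ if, respectively,
\begin{itemize}
\item[$I$.] $g(F)=3$ and $G\cong\ZZ_2\times\ZZ_2$;
\item[$II$.] $g(F)=4$ and $G\cong S_3$;
\item[$III$.] $g(F)=5$ and $G\cong D_4$.
\end{itemize}
In other words $g(F)=n+1$ and $G\cong D_n$, the dihedral group of order $2n$, for $n=2,3,4$. We write $\tau$ for the hyperelliptic involution of $C$.

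\begin{theorem}[Polizzi]\label{main}
\leavevmode
\begin{itemize}
\item[$(a)$] Let $S$ be a minimal surface of general type with $p_g=q=1$, $K_S^2=8$. If its bicanonical map $\phi$ has degree $2$, or merely is composed with an involution, then $S=(C\times F)/G$ is of type $I$, $II$ or $III$.
\item[$(b)$] Surfaces of each type exist, and all of them are minimal of general type with $p_g=q=1$, $K^2=8$. The curve $C$ is bielliptic, $C/G$ is the Albanese variety, and $F$ is hyperelliptic exactly for type $I$.
\item[$(c)$] For every such surface, $\phi$ has degree $2$ and is composed with the involution induced by $\tau\times id$.
\item[$(d)$] In the moduli space $\mM$ of surfaces with $p_g=q=1$, $K^2=8$, the three types form disjoint, generically smooth, irreducible components $\mS_I$, $\mS_{II}$, $\mS_{III}$, of dimensions $5$, $4$, $4$.
\end{itemize}
\end{theorem}

The original proof of $(a)$ goes case by case through Xiao's lists [Xi90] of possible bicanonical double covers. Rito [Rit07] later found that the non-ruled list omits quotients birational to a $K3$ surface. Borrelli [Bor08, Section 2.1] closed the resulting gap by combining the classification theorems of [Bor07] and [Rit07]; in the same paper he showed that $\phi$ never has degree $4$. We know of no earlier proof of $(a)$ that avoids such classifications. The other parts are proved in [Po06] by constructing each type separately, with Accola's theorem and Hurwitz moves, and by excluding degree $4$ through the list of surfaces of degree $8$ in $\PP^8$.

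None of these results is used here. Since $h^{1,1}(S)=4$, the quotient of $S$ by the involution has many nodes and a very small Picard number. Miyaoka's inequality then shows that it becomes ruled after at most two contractions. We never examine the singularities of the branch curve: computing one self-intersection number in two ways gives the identity (\ref{key}), from which the genus and the double fibres of the induced pencil can be read off. Next, the $1$-form coming from $C/G$ shows that $G$ is dihedral and yields one equation for $C$, valid for all three types. It follows that $F$ is an \'etale cyclic cover of a curve of genus $2$, and this makes $(b)$, $(c)$ and $(d)$ short computations.

Several ideas come from earlier work. The joint use of the Lefschetz formula, Miyaoka's inequality and the contractions of Lemma \ref{contraction} to study surfaces with many nodes is due to Dolgachev, Mendes Lopes and Pardini [DMP02]; see also Keum [Ke09]. The count of isolated fixed points is well known, see [Rit07, Section 2]. The base change in Proposition \ref{product} is Polizzi's, and the passage from a fibre bundle to a product follows Serrano [Se96] and Catanese [Ca00]. Our equation for $C$ unifies the three equations of [Po06]. The dihedral symmetry of \'etale cyclic covers of hyperelliptic curves, and the irreducibility of the space of \'etale cyclic covers, are classical [Rie83], [BF86]. In the last section, the use of the K\"unneth formula and of the limit of an involution follows [Par03] and [Po06].

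The paper is arranged as follows. Section \ref{quotient} produces the ruling, and Section \ref{structure} deduces part $(a)$ of Theorem \ref{main}. Parts $(b)$, $(c)$ and $(d)$ are proved in Sections \ref{examples}, \ref{bicanonical} and \ref{moduli}.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$. A \emph{nodal surface} is a normal projective surface whose singular points, if any, are ordinary double points; its $p_g$ and $q$ are those of a resolution. The topological Euler number is denoted by $e$, and for a nodal surface $Z$ with $t$ nodes we put $\eo(Z)=e(Z)-t/2$. The map $\phi$ is \emph{composed} with an involution $\sigma\neq id$ if $\phi\circ\sigma=\phi$.

\section{The quotient by the bicanonical involution}\label{quotient}

In this section and in Subsection \ref{pencil}, $S$ is a minimal surface of general type with $p_g=q=1$, $K_S^2=8$, and $\sigma$ is an involution with which $\phi$ is composed. Such a $\sigma$ exists if $\deg\phi=2$, because birational automorphisms of $S$ are biregular. Noether's formula gives $e(S)=4$, hence $b_2(S)=6$ and $h^{1,1}(S)=4$. Moreover $h^0(2K_S)=9$ and $h^i(2K_S)=0$ for $i>0$.

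\subsection{The invariants of the quotient}
The involution $\sigma$ fixes a smooth curve $R$ and $t$ isolated points. Let $\psi\colon S\to T=S/\sigma$ be the projection. Then $T$ has $t$ nodes and $K_S=\psi^*K_T+R$. We set
\[
b=q(T)\le 1,\qquad p=p_g(T)\le 1,\qquad \rho=\dim H^{1,1}(S)^{\sigma}\le 4 .
\]
The Picard number of $T$ is at most $\rho$, and it equals $\rho$ if $p=0$.

\begin{proposition}\label{invariants}
We have
\[
K_SR=8+2b-2p,\qquad t=12-6b+6p,
\]
\[
K_T^2=4p-2b-2-\rho,\qquad \eo(T)=\rho-4-b-p\le 0 .
\]
\end{proposition}

\begin{proof}
The holomorphic Lefschetz formula [AS68, Section 4], applied to $\mO_S$ and to $2K_S$, reads
\[
1-(2b-1)+(2p-1)=\frac{t-K_SR}{4},\qquad
\mathrm{Tr}\bigl(\sigma\,|\,H^0(2K_S)\bigr)=\frac{t+3K_SR}{4}.
\]
As $\phi\circ\sigma=\phi$, the involution acts on $H^0(2K_S)$ as a scalar $\pm1$. The trace is non-negative because $K_S$ is nef, so it is $9$. Solving the two equations gives $K_SR$ and $t$.

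Taking invariants in the cohomology of $S$ we find $e(T)=2-4b+2p+\rho$, whence $\eo(T)$. Finally, Noether's formula on the minimal resolution of $T$ gives $K_T^2=12(1-b+p)-e(T)-t$.
\end{proof}

\subsection{The ruling}
We need two general facts about a nodal surface $Z$.

\smallskip
\noindent\emph{Miyaoka's inequality} ([Mi84]; see also [Ke09, Theorem 2.1]). If $K_Z$ is nef, then $0\le K_Z^2\le 3\eo(Z)$.

\smallskip
\noindent\emph{The contraction theorem} ([KM98, Theorem 3.7 and Corollary 3.17]). If $K_Z$ is not nef, there is a morphism $Z\to Z'$ with connected fibres onto a normal projective variety, which lowers the Picard number by one and is of one of the following kinds:
\begin{itemize}
\item[$(i)$] the contraction of an irreducible curve $\Gamma$ with $\Gamma^2<0$ and $K_Z\Gamma<0$;
\item[$(ii)$] a fibration over a curve, with irreducible fibres and general fibre $\PP^1$;
\item[$(iii)$] the constant map, in which case $-K_Z$ is ample.
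\end{itemize}

\begin{lemma}\label{contraction}
In case $(i)$ we have $K_Z\Gamma=-1$ and $\Gamma^2=-1/c$ with $c\in\{1,2\}$. The curve $\Gamma$ contains $c-1$ nodes and is mapped to a smooth point. Thus $Z'$ is nodal, and
\[
K_{Z'}^2=K_Z^2+c,\qquad \eo(Z')=\eo(Z)-1/c .
\]
In case $(ii)$, a fibre through a node contains exactly two nodes and has multiplicity $2$.
\end{lemma}

\begin{proof}
In case $(ii)$ let $\Gamma$ be the support of a fibre through a node. In both cases let $\widetilde\Gamma$ be the strict transform of $\Gamma$ on the minimal resolution $\widetilde Z$, and let $\Omega_j$ be the $(-2)$-curves over the nodes. Then
\[
K_{\widetilde Z}\widetilde\Gamma=K_Z\Gamma<0,\qquad
\widetilde\Gamma^2=\Gamma^2-\tfrac12\textstyle\sum_j(\widetilde\Gamma\Omega_j)^2<0 .
\]
So $\widetilde\Gamma$ is a $(-1)$-curve, $K_Z\Gamma=-1$ and $\sum_j(\widetilde\Gamma\Omega_j)^2=2+2\Gamma^2$.

In case $(i)$ this sum is $0$ or $1$. If it is $1$, the unique $\Omega_j$ meeting $\widetilde\Gamma$ becomes a $(-1)$-curve when $\widetilde\Gamma$ is blown down, and can be blown down in turn. The assertions follow. In case $(ii)$ the sum is $2$, so $\Gamma$ contains two nodes; the fibre is $2\Gamma$ because $K_Z$ has degree $-2$ on it.
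\end{proof}

\begin{proposition}\label{ruling}
There is a sequence $T=T_0\to\dots\to T_m$ of contractions of kind $(i)$, followed by a fibration $T_m\to B$ of kind $(ii)$. Moreover $p=0$, $g(B)=b$ and $m=\rho-2\le2$.
\end{proposition}

\begin{proof}
Perform contractions of kind $(i)$ as long as possible, and let $T_m$ be the result. Note that $m\le\rho-1$.

If $K_{T_m}$ were nef, we would have $0\le\eo(T_m)\le\eo(T)-m/2$. By Proposition \ref{invariants} this forces $m=p=0$, and then $K_{T_m}^2=K_T^2<0$, which is absurd. If $-K_{T_m}$ were ample, we would have $p=0$ and
\[
0<K_{T_m}^2\le K_T^2+2m\le(-2-\rho)+2(\rho-1)=\rho-4\le 0 .
\]
Hence $T_m$ has a fibration of kind $(ii)$. So $T$ is birationally ruled over $B$ and $T_m$ has Picard number $2$, which gives the last assertions.
\end{proof}

\section{The structure of the surfaces}\label{structure}

\subsection{The isotrivial pencil}\label{pencil}
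Let $\beta\colon S\to B$ be the composite morphism and $C$ its general fibre. The curve $C$ is a double cover of $\PP^1$. It is connected and has genus $h+1\ge2$, since $S$ is of general type.

\begin{proposition}\label{genus3}
The curve $B$ is rational, $C$ has genus $3$, and six fibres of $\beta$ are divisible by $2$.
\end{proposition}

\begin{proof}
The morphism $S\to T_i$ is finite over the nodes of $T_i$, because all contracted curves go to smooth points. Therefore Weil divisors on $T_i$ pull back to \emph{integral} divisors on $S$.

Let $\Gamma_i\subset T_{i-1}$ be the curve contracted at the $i$-th step, with $\Gamma_i^2=-1/c_i$, and let $A_i$ be its pull-back to $S$. Put $d_i=K_SA_i$ and $L=-\psi^*K_T=R-K_S$. Proposition \ref{invariants}, with $p=0$ and $\rho=m+2$, and the projection formula give
\begin{gather*}
K_SL=2b,\qquad L^2=-2(4+2b+m),\qquad K_SC=2h,\qquad LC=4,\\
LA_i=2,\qquad A_i^2=-2/c_i,\qquad A_iC=0,\qquad A_iA_j=0\quad(i\ne j).
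\end{gather*}
Since $A_i$ is an effective divisor contained in a fibre of $\beta$ and $K_S$ is nef, $0\le d_i\le 2h$.

The $\sigma$-invariant part of $\mathrm{NS}(S)_{\mathbb{Q}}$ has dimension $m+2$, so the orthogonal complement of $C$ in it has basis $C,A_1,\dots,A_m$. The class $N=hL-2K_S$ lies in this complement, and $NA_i=2(h-d_i)$. Hence
\[
N^2=\sum_{i=1}^m\frac{(NA_i)^2}{A_i^2}=-2\sum_{i=1}^m c_i(h-d_i)^2 .
\]
Comparing with $N^2=h^2L^2-4hK_SL+32$ we obtain
\begin{equation}\label{key}
(4+2b+m)h^2+4bh-16=\sum_{i=1}^m c_i(h-d_i)^2 .
\end{equation}
By Lemma \ref{contraction} the nodes of $T_m$ come in pairs, and $t=12-6b$ is even. So the number of indices with $c_i=2$ is even. As $m\le 2$, there are only two cases.

\smallskip
\noindent\emph{Case 1: $m=2$ and $c_1=c_2=2$.} Here $A_i^2=-1$, so $d_i$ is odd by adjunction, and $|h-d_i|\le h-1$. Then (\ref{key}) gives $6h^2-16\le4(h-1)^2$, which forces $h=1$. Now (\ref{key}) reads $6b-10=0$, so this case does not occur.

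\smallskip
\noindent\emph{Case 2: every $c_i$ equals $1$.} Then (\ref{key}) becomes
\[
(4+2b)h^2+4bh+\sum_{i=1}^m d_i(2h-d_i)=16,
\]
where all terms are non-negative. For $h=1$ the left-hand side is at most $10+m\le 12$. So $h\ge2$, and then necessarily $h=2$ and $b=0$. No node has been lost, so $T_m$ has $12$ nodes. They lie on six double fibres, whose pull-backs to $S$ are divisible by $2$.
\end{proof}

\begin{proposition}\label{product}
There are a smooth curve $F$ and a finite group $G$, acting faithfully on $C$ and $F$ and freely on $C\times F$, such that $S\cong(C\times F)/G$. Moreover $F/G\cong\PP^1$ and $C/G$ is elliptic.
\end{proposition}

\begin{proof}
Let $Y\to\PP^1$ be the double cover branched at the six points given by Proposition \ref{genus3}, so that $g(Y)=2$. The normalization $X$ of $S\times_{\PP^1}Y$ is an \'etale double cover of $S$. Hence $X$ is minimal, $\chi(\mO_X)=2$, and the genus $3$ fibration $f\colon X\to Y$ satisfies
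\[
\deg f_*\omega_{X/Y}=\chi(\mO_X)-(3-1)(2-1)=0 .
\]
A relatively minimal fibration of genus at least $2$ with $\deg f_*\omega_{X/Y}=0$ is a holomorphic fibre bundle [BHPV04, Theorem III.18.2].

Let $\HH\to Y$ be the universal cover, and let $\Lambda\subset\mathrm{Aut}(\HH)$ consist of all lifts of the two deck transformations of $Y\to\PP^1$. Then $\Lambda$ acts freely on $X\times_Y\HH$ with quotient $S$. Since $\mathrm{Aut}(C)$ is finite and $\HH$ is simply connected, $X\times_Y\HH\cong C\times\HH$, and $\Lambda$ acts diagonally through a homomorphism $\mu\colon\Lambda\to\mathrm{Aut}(C)$. Take $G=\mu(\Lambda)$ and $F=\HH/\ker\mu$. Then $S=(C\times F)/G$ and $F/G=\HH/\Lambda=\PP^1$. Finally, $1=q(S)=g(C/G)+g(F/G)$.
\end{proof}

\subsection{The three families}
The following theorem completes the proof of Theorem \ref{main}$(a)$. It also applies to every surface of type $I$, $II$ or $III$, since a free quotient of $C\times F$ with $g(C)=3$ has $\chi=2(g(F)-1)/|G|$.

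\begin{theorem}\label{normal}
Let $G$ act faithfully on $C$ and $F$, and freely on $C\times F$. Assume that $C$ is hyperelliptic of genus $3$, $g(C/G)=1$, $g(F/G)=0$, and that $(C\times F)/G$ has $\chi=1$. Then $G=\langle r,s\rangle\cong D_n$ with $n\in\{2,3,4\}$, and the following hold.
\begin{itemize}
\item[$(1)$] The curve $C$ and the action on it are given by
\begin{equation}\label{curve}
w^2=P(x^n+x^{-n}),\qquad r(x,w)=(\zeta x,w),\qquad s(x,w)=(x^{-1},-w),
\end{equation}
where $\zeta=e^{2\pi i/n}$ and $P$ is a monic polynomial of degree $\lfloor 4/n\rfloor$, with simple roots different from $\pm2$. Any element of $G\setminus\langle r\rangle$ can be taken as $s$.
\item[$(2)$] The map $F\to Y=F/\langle r\rangle$ is \'etale, $Y$ has genus $2$, and $s$ induces the hyperelliptic involution $\iota$ of $Y$. In particular $g(F)=n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
The stabilizer of a point of $F$ acts freely on $C$, so it has order at most $2$ by the Hurwitz formula. These stabilizers generate $G$, because $F/G$ is simply connected. Thus $G$ is generated by involutions acting freely on $C$. If $G$ were cyclic it would act freely on $C$, contradicting $g(C/G)=1$.

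Since $C/G$ is not rational, $\tau\notin G$, so $G$ acts faithfully on $C/\tau=\PP^1$. Let $\omega\ne0$ be a $G$-invariant holomorphic $1$-form on $C$. Its divisor is the pull-back of a $G$-invariant effective divisor of degree $2$ on $\PP^1$. A finite subgroup of $\mathrm{Aut}(\PP^1)$ with a fixed point is cyclic. Hence this divisor consists of two points, say $x=0$ and $x=\infty$, which are exchanged by some element of $G$. The subgroup fixing both is generated by a rotation $r\colon x\mapsto\zeta x$ of order $n\ge2$. Every other element $s$ has the form $x\mapsto\lambda/x$, and rescaling $x$ we can make $\lambda=1$. So $G\cong D_n$.

Write $C$ as $y^2=f(x)$, with $f$ separable of degree $7$ or $8$, and put $w=y/x^2$. Up to a constant,
\[
\omega=\frac{x\,dx}{y}=\frac{dx}{xw}.
\]
The invariance of $\omega$ gives $r^*w=w$ and $s^*w=-w$. So the Laurent polynomial $w^2=f(x)/x^4$ is $G$-invariant, that is, it equals $P(x^n+x^{-n})$ for a polynomial $P$. Comparing degrees, $n\deg P\in\{3,4\}$, whence $n\le4$ and $\deg P=\lfloor4/n\rfloor$. Rescaling $w$ makes $P$ monic. The separability of $f$ means that the roots of $P$ are simple and different from $\pm2$. This proves $(1)$.

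If $n$ is even, the involution $r^{n/2}$ is $(x,y)\mapsto(-x,y)$, which has fixed points on $C$. Therefore $\langle r\rangle$ meets all stabilizers of points of $F$ trivially, and $F\to Y$ is \'etale. The condition $\chi=1$ gives $g(F)=n+1$, so $g(Y)=2$. Since $Y/s=F/G$ is rational, $s$ induces $\iota$.
\end{proof}

\section{The construction of the examples}\label{examples}

We prove Theorem \ref{main}$(b)$ by showing that every choice of the data in Theorem \ref{normal} gives a surface. Fix $n\in\{2,3,4\}$, and call \emph{reflections} the elements of $G=D_n$ outside $\langle r\rangle$.

\subsection{The curve $C$}
Let $\mathcal{P}_n$ be the set of polynomials $P$ allowed in Theorem \ref{normal}. It is a non-empty Zariski open subset of an affine space of dimension $\lfloor4/n\rfloor$. For $P\in\mathcal{P}_n$ the polynomial $x^4P(x^n+x^{-n})$ is separable of degree $7$ or $8$. So (\ref{curve}) defines a hyperelliptic curve $C$ of genus $3$ with a faithful action of $G$.

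With $\omega=dx/(xw)$, the forms $x^{-1}\omega$, $\omega$, $x\omega$ are a basis of $H^0(K_C)$. Only the multiples of $\omega$ are $G$-invariant, so $C/G$ is elliptic. The involution $\tau s\colon(x,w)\mapsto(x^{-1},w)$ fixes exactly the four points with $x=\pm1$, so its quotient is elliptic and $C$ is bielliptic.

The reflections act freely on $C$. Indeed, they change the sign of $w$, while at a fixed point we would have $x^n=\pm1$ and hence $w^2=P(\pm2)\ne0$.

\subsection{The curve $F$}
Let $Y$ be any curve of genus $2$. A surjection $H_1(Y,\ZZ)\to\ZZ_n$ defines a connected \'etale cyclic cover $F\to Y$ of genus $n+1$, with a generator $r$ of its deck group. The involution $\iota$ acts as $-1$ on $H_1(Y,\ZZ)$, so it lifts to $F$, and every lift conjugates $r$ to $r^{-1}$. Some lift fixes a point over a Weierstrass point, and is therefore an involution. Hence $\langle r,s\rangle\cong D_n$ for any lift $s$, the quotient $F/G$ is rational, and only reflections can have fixed points on $F$.

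Suppose that $F$ is hyperelliptic. Then $r$ descends to $\PP^1$ and fixes a point there, so $r^2$ has a fixed point on $F$; thus $n=2$. Conversely, let $n=2$. Then $H^0(K_F)$ is the sum of $H^0(K_Y)$, on which both $s$ and $rs$ act as $-1$, and of a line on which $r$ acts as $-1$. So one of $s$, $rs$ acts as $-1$ on all of $H^0(K_F)$, and $F$ is hyperelliptic.

\subsection{The surface}
By the above, $G$ acts freely on $C\times F$. The quotient $S$ is smooth, $K_S$ is ample, and
\[
\chi(\mO_S)=\frac{2\cdot n}{2n}=1,\qquad K_S^2=8\chi(\mO_S)=8,\qquad q(S)=g(C/G)+g(F/G)=1 .
\]
Thus $p_g(S)=1$. The morphism $S\to C/G$ has connected fibres, with general fibre $F$. As $q(S)=1$, it is the Albanese map. Part $(b)$ is proved.

\section{The bicanonical map}\label{bicanonical}

We now prove Theorem \ref{main}$(c)$. Let $S$ be of type $I$, $II$ or $III$, written as in Theorem \ref{normal}. Since $\tau$ commutes with $G$, the map $\tau\times id$ induces an involution $\sigma$ of $S$.

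\begin{proposition}\label{degree}
The involution $\sigma$ acts trivially on $H^0(2K_S)$, and $\deg\phi=2$.
\end{proposition}

\begin{proof}
We have $H^0(2K_S)=\bigl(H^0(2K_C)\otimes H^0(2K_F)\bigr)^G$, and $H^0(2K_C)$ has basis
\begin{equation}\label{basis}
x^j\omega^2\quad(-2\le j\le2),\qquad w\,\omega^2 .
\end{equation}
The first five elements are $\tau$-invariant and the last is anti-invariant. A $\sigma$-anti-invariant section is therefore of the form $w\omega^2\otimes\theta$ with $r^*\theta=\theta$ and $s^*\theta=-\theta$. Such a $\theta$ descends to an $\iota$-anti-invariant element of $H^0(2K_Y)=\mathrm{Sym}^2H^0(K_Y)$, so $\theta=0$. This proves the first assertion.

The sections $\omega^2\otimes\theta$ with $\theta\in H^0(2K_Y)$ define the fibration $S\to F/G=Y/\iota$, followed by the embedding of $Y/\iota$ as a conic. So $\phi$ separates the fibres of this fibration, and it is enough to study it on the image of $C\times\{z\}$, for a general $z\in F$. Let $\bar z\in Y$ be the image of $z$.

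The space $V=\{\theta\in H^0(2K_F): r^*\theta=\zeta^{-1}\theta\}$ is $H^0(2K_Y+\eta)$ for a non-trivial torsion line bundle $\eta$ on $Y$. For $\theta\in V$ the section
\[
x\omega^2\otimes\theta+x^{-1}\omega^2\otimes s^*\theta
\]
is $G$-invariant. Since $H^1(2K_Y+\eta-\bar z-\iota\bar z)=H^1(K_Y+\eta)=0$, we can choose $\theta$ vanishing at $s(z)$ and not at $z$. Thus the restriction of $H^0(2K_S)$ to $C\times\{z\}$ contains $x\omega^2$ as well as $\omega^2$. So the degree $2$ function $x$ factors through $\phi$ on this curve, and $\deg\phi=2$.
\end{proof}

\section{The moduli space}\label{moduli}

Let $\mS_n\subset\mM$, for $n=2,3,4$, stand for $\mS_I$, $\mS_{II}$, $\mS_{III}$. These sets are disjoint, because the Albanese fibre has genus $n+1$. Theorem \ref{main}$(d)$ will follow from two lemmas.

\begin{lemma}\label{open}
The set $\mS_n$ is connected and open in the Euclidean topology. The Kuranishi space of each of its surfaces is smooth of dimension $3+\lfloor4/n\rfloor$.
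\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be the Teichm\"uller space of genus $2$. It is a contractible complex manifold of dimension $3$, carrying a family of marked curves $Y$ whose Kodaira--Spencer map is bijective at every point. Fix a surjection of the marked group $H_1(Y,\ZZ)$ onto $\ZZ_n$. It gives a family of cyclic covers $(F,r)$ over $\mathcal{T}$, and $\iota$ lifts to an involution $s$ of this family. By Section \ref{examples} we get a smooth family of surfaces over the connected manifold $\mathcal{P}_n\times\mathcal{T}$.

Every pair $(F,r)$ occurs. Indeed, the mapping class group acts on $H_1(Y,\ZZ)$ through the full group $\mathrm{Sp}_4(\ZZ)$, which is transitive on the surjections $\ZZ^4\to\ZZ_n$. Since in Theorem \ref{normal} any reflection can serve as $s$, the image of $\mathcal{P}_n\times\mathcal{T}$ in $\mM$ is the whole of $\mS_n$. So $\mS_n$ is connected.

It remains to show that the Kodaira--Spencer map of our family is bijective at every point, for then the family is locally the Kuranishi family of each of its members. Writing $\Theta$ for the tangent sheaf, the K\"unneth formula gives
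\[
H^1(\Theta_S)=H^1(\Theta_C)^G\oplus H^1(\Theta_F)^G,
\]
and the Kodaira--Spencer map is the sum of those of the two factors.

As $\iota$ acts trivially on $H^0(2K_Y)$, we have $H^1(\Theta_F)^G=H^1(\Theta_Y)$, which is the tangent space of $\mathcal{T}$. The space $H^1(\Theta_C)^G$ is dual to $H^0(2K_C)^G$. By (\ref{basis}) the latter has basis $\omega^2$ if $n=3,4$, and $\omega^2$, $(x^2+x^{-2})\omega^2$ if $n=2$. Its dimension is thus $\dim\mathcal{P}_n$, and we need only check injectivity on the factor $\mathcal{P}_n$.

Suppose that a first order variation of $P$ induces the trivial deformation of $C$. Since $H^0(\Theta_C)=0$, the action of $G\times\langle\tau\rangle$ is then constant too, and so is the quotient map $x^n+x^{-n}\colon C\to\PP^1$, up to an infinitesimal automorphism of $\PP^1$. The branch points of this map are $\infty$, $2$, $-2$ and the roots of $P$. The first three do not move, so neither do the roots, and the variation is zero.
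\end{proof}

\begin{lemma}\label{closed}
The set $\mS_2\cup\mS_3\cup\mS_4$ is closed in $\mM$.
\end{lemma}

\begin{proof}
By Theorem \ref{main}$(a)$ and Proposition \ref{degree}, this set consists of the surfaces with an involution acting trivially on $H^0(2K)$. By [Gi77] and [MFK94, Corollary 2.5], $\mM$ is the geometric quotient of a scheme $H$, parametrizing pluricanonically embedded canonical models $X$, by a proper action of a projective linear group $\mathrm{PGL}$.

Consider the pairs $(\gamma,X)\in\mathrm{PGL}\times H$ such that $\gamma$ has order $2$, preserves $X$ and acts trivially on $H^0(2K_X)$. They form a closed set, because the elements of order $2$ are closed in $\mathrm{PGL}$ and the spaces $H^0(2K_X)$ form a vector bundle on $H$. By properness its projection to $H$ is closed. This projection is also invariant, so its image in $\mM$ is closed.
\end{proof}

By Lemmas \ref{open} and \ref{closed}, each $\mS_n$ is a connected component of $\mM$. It is locally the quotient of a smooth Kuranishi space by a finite group, so it is normal. Hence it is irreducible and generically smooth, of dimension $3+\lfloor4/n\rfloor$. For $n=2,3,4$ this gives $5$, $4$, $4$, and the proof of Theorem \ref{main} is finished.

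\begin{thebibliography}{BHPV04}

\bibitem[AS68]{AS68} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BF86]{BF86} R. Biggers, M. Fried, \emph{Irreducibility of moduli spaces of cyclic unramified covers of genus $g$ curves}, Trans. Amer. Math. Soc. \textbf{295} (1986), 59--70.

\bibitem[Bor07]{Bor07} G. Borrelli, \emph{The classification of surfaces of general type with nonbirational bicanonical map}, J. Algebraic Geom. \textbf{16} (2007), 625--669.

\bibitem[Bor08]{Bor08} G. Borrelli, \emph{Surfaces with $p_g=q=1$, $K^2=8$ and nonbirational bicanonical map}, arXiv:0808.3286.

\bibitem[Ca00]{Ca00} F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122} (2000), 1--44.

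\bibitem[DMP02]{DMP02} I. Dolgachev, M. Mendes Lopes, R. Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. \textbf{132} (2002), 349--363.

\bibitem[Gi77]{Gi77} D. Gieseker, \emph{Global moduli for surfaces of general type}, Invent. Math. \textbf{43} (1977), 233--282.

\bibitem[Ke09]{Ke09} J. Keum, \emph{Projective surfaces with many nodes}, arXiv:0908.4372.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mi84]{Mi84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem[MFK94]{MFK94} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Par03]{Par03} R. Pardini, \emph{The classification of double planes of general type with $K^2=8$ and $p_g=0$}, J. Algebra \textbf{259} (2003), 95--118.

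\bibitem[Po06]{Po06} F. Polizzi, \emph{Surfaces of general type with $p_g=q=1$, $K^2=8$ and bicanonical map of degree $2$}, Trans. Amer. Math. Soc. \textbf{358} (2006), 759--798; arXiv:math/0311508.

\bibitem[Rie83]{Rie83} J. Ries, \emph{The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann surface}, J. Reine Angew. Math. \textbf{340} (1983), 59--69.

\bibitem[Rit07]{Rit07} C. Rito, \emph{On surfaces with $p_g=q=1$ and non-ruled bicanonical involution}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 81--102.

\bibitem[Se96]{Se96} F. Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. \textbf{171} (1996), 63--81.

\bibitem[Xi90]{Xi90} G. Xiao, \emph{Degree of the bicanonical map of a surface of general type}, Amer. J. Math. \textbf{112} (1990), 713--737.

\end{thebibliography}

\end{document}
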